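\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}

\title[On the upper levels of random B-trees]{On the upper levels of random B-trees and iterated clustering of increasing trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao proved in 1978 that the leaves of a random B-tree of large order use a fraction $\log 2\approx 69\%$ of their capacity. We solve the corresponding problem for the levels above the leaves, where the answer turns out to be $50\%$, the worst possible value. For trees of order $2b-1$ with $b\to\infty$, almost every node on level $k$ holds exactly the minimal number of keys, and the mean out-degree is $b+(1+o(1))\sqrt{b/\log 2}\,\log b$. This holds uniformly for $2\le k\le\kappa\sqrt b/\log^2 b$, with an absolute constant $\kappa>0$.

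The proof relates the split times of the nodes to the maximum of a branching random walk. As applications we determine the asymptotic probability that an insertion causes at least $k$ splits, and two further terms in Yao's formula for the storage utilization of the whole tree.
\end{abstract}

\maketitle

\section{Introduction}
\emph{B-trees} are the balanced search trees introduced by Bayer and McCreight~\cite{BM}. Given an integer $b\ge2$, every node except the root holds between $b-1$ and $2b-2$ keys, and all leaves have the same depth. One speaks of a B-tree of \emph{order} $2b-1$; the case $b=2$ gives 2--3 trees. A new key is stored in a leaf. A node that overflows is \emph{split} into two halves, and its median key moves to the parent, which may overflow in turn. Inserting keys in uniformly random order produces a \emph{random B-tree}. The \emph{storage utilization} of a set of nodes is the fraction of their key slots that are occupied. We number the levels from below, so that the leaves form level~$1$.

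\smallskip

The average-case analysis of these trees goes back to a problem of Knuth~\cite{CKK}. Yao~\cite{Yao} showed that the utilization of the leaves tends to $\log2$ for large order. His method, now called \emph{fringe analysis}, expresses the statistics of the lowest $k$ levels through a linear system indexed by the possible subtrees of height $k$. It was developed by Eisenbarth et al.~\cite{EZGMW} and by Baeza-Yates~\cite{BY89}; see the survey~\cite{BY95}. Fluctuations were studied with urn models by Aldous et al.~\cite{AFP} and Chauvin et al.~\cite{CGPT}. Recently, Bender et al.~\cite{Bender} extended the analysis of the leaves to batched insertions. For approximate models of the entire tree we refer to Wright~\cite{Wright} and to Johnson and Shasha~\cite{JS}.

\smallskip

Much less is known above the leaves. The linear systems grow so quickly that they have been solved only for a few levels of trees of very small order. For large $b$ we know of no result that determines the utilization of any level $k\ge2$ within the trivial range $[\frac12,1]$. Correspondingly, Yao's result fixes the probability that an insertion causes at least $k$ splits only up to a factor $2^{k-1}$. Every level is built by the same rule from the keys promoted out of the level below, so it is natural to guess that the utilization is $\log 2$ throughout. However, as Burghart and Wagner~\cite{BW} point out, the process formed by the upper levels does not have the law of a random B-tree.

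\smallskip

The purpose of this paper is to determine the occupancy of the upper levels for large order. The guess just mentioned is false. Let the number of keys tend to infinity, and then let $b\to\infty$. We prove in Theorem~\ref{thm:main} that the utilization of level $k$ equals
\[
\frac12+(1+o(1))\frac{\log b}{2\sqrt{b\log 2}}
\]
for every fixed $k\ge2$, and even for $k$ up to a constant times $\sqrt b/\log^2b$. Moreover, all but a fraction $O(\log b/\sqrt b)$ of the nodes on such a level hold exactly $b-1$ keys.

\smallskip

The passage between levels resembles the \emph{clustering map} of Kuba and Panholzer~\cite{KP}, which turns an increasing tree into a bucket increasing tree by repeatedly merging the $b$ smallest labels of a subtree. A version of this map for forests leads from the history of one level of a B-tree to the history of the next. The encoding of B-tree histories by increasing trees, and the passage to the history of the upper levels, are due to Burghart and Wagner~\cite{BW}. We analyze these histories under the random model.

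\smallskip

The mechanism is the following. For large $b$, neighbouring leaves split at almost the same time, in well separated \emph{waves}. Such waves are known after bulk loading~\cite{GSG}; here they persist locally for ever. A wave doubles the number of children of a node, and so turns a node with exactly $b$ children into two nodes with exactly $b$ children. This state is destroyed only by events of probability $e^{-c\sqrt b}$. We show that it is created, from an arbitrary state, by an event of the much larger probability $e^{-C\log^2b}$. In this state clustering reduces to taking maxima, and the second term above comes from the speed of a Gaussian branching random walk.

\subsection{Notation}
We write $\log$ for the natural logarithm, $H_n$ for the harmonic numbers and $\ind$ for indicators. We set
\[
s=\log_2b,\qquad \gamma=\sqrt{2\log2},\qquad \lambda=\frac{\log b}{\sqrt{b\log2}}.
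\]
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. From Section~\ref{sec:max} on, $b$ is assumed to be sufficiently large. A \emph{word} is a finite sequence over $\{0,1\}$, and $|u|$ is the length of $u$. We call $u$ a \emph{prefix} of $uv$ and $uv$ an \emph{extension} of $u$; the extension is \emph{proper} if $v$ is non-empty. Words of equal length are ordered lexicographically, and $I_u\subseteq[0,1)$ is the dyadic interval with address $u$.

\section{Description of random B-trees}

\subsection{Growth process and level statistics}
Only the shape of the tree matters. Level $0$ consists of the $n+1$ \emph{gaps} determined by the $n$ keys. We regard the gaps as the children of the leaves, so that every node with $i$ children holds $i-1$ keys. To avoid a special rule for the root, we attach above it an infinite path of auxiliary nodes with one child each. This changes the number of nodes on each level by at most one.

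\begin{defi}[Random B-trees]
For $n=b-1$ the tree is a single leaf with $b$ gaps. In each step a uniformly chosen gap is replaced by two gaps. Whenever a node reaches $2b$ children, it splits: it is replaced in its parent by two nodes, which receive the left $b$ and the right $b$ children.
\end{defi}

A node that is not alone on its level was created by a split, and so were all nodes below it. Such a node has between $b$ and $2b-1$ children, and at least $b^{k-1}$ leaves if it lies on level $k$.

Let $N_{n,k}$ be the number of nodes on level $k$ when the tree holds $n$ keys. Let $N^+_{n,k}$ count those with more than $b$ children. We say that an insertion has effect $\cS_k$ if it splits a node on level $k$, that is, if it causes at least $k$ splits. It has effect $\cS_k'$ if it raises the number of children of a node on level $k$ from $b$ to $b+1$. The next statement is standard in fringe analysis, compare~\cite{EZGMW,AFP}. We include the proof because we need its notation.

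\begin{prop}\label{prop:limits}
Fix $b\ge2$ and $k\ge1$. As $n\to\infty$, the probabilities that the $n$-th insertion has effect $\cS_k$ or $\cS'_k$ converge to limits $p_k$ and $p_k'$, respectively. Almost surely, $N_{n,k}/n\to p_k>0$ and $N^+_{n,k}/n\to p'_k-p_k$.
\end{prop}

\begin{proof}
The subtree of a node on level $k$ has one of finitely many shapes. Let $\pi_n$ be the row vector that lists, for each shape, the fraction of all gaps lying in subtrees of that shape. An insertion replaces one subtree by one or two subtrees having one more gap in total. Hence the mean replacement matrix for the numbers of gaps is $I+Q$, where $Q$ is the generator of a finite Markov chain, and
\begin{equation}\label{eq:urn}
\pi_{n+1}=\pi_n\Big(I+\frac{Q}{n+2}\Big)+\frac{\zeta_{n+1}}{n+2},
\end{equation}
with bounded martingale differences $\zeta_n$ of coordinate sum zero.

Starting from any shape, repeated insertion into the rightmost gap eventually detaches a subtree in which every node has $b$ children. Thus $Q$ has only one closed class, and its eigenvalues on the vectors of sum zero have negative real parts. On these vectors the product $\prod_{i=j}^{n}(I+Q/(i+2))$ has norm $O((j/n)^{\alpha})$ for some $0<\alpha<\frac12$. Therefore $\E\pi_n$ tends to the stationary vector $\pi$ of $Q$. Also, $\pi_n-\E\pi_n$ is a sum of martingale differences whose squared bounds add up to $O(n^{-2\alpha})$. Azuma's inequality and the Borel--Cantelli lemma give $\pi_n\to\pi$ almost surely.

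The two probabilities are linear functions of $\E\pi_n$, while $N_{n,k}/(n+1)$ and $N^+_{n,k}/(n+1)$ are linear functions of $\pi_n$. So all four limits exist and are constant. They are related as stated, because $N_{n,k}-1$ counts the effects $\cS_k$ so far, and $N^+_{n,k}$ is the number of effects $\cS_k'$ minus the number of effects $\cS_k$. Finally, $N_{n,k}\ge n/(2b)^k$.
\end{proof}

With $p_0=1$, the limiting mean out-degree on level $k$, the storage utilization of that level, and its proportion of nodes with more than $b-1$ keys are
\[
d_k=\frac{p_{k-1}}{p_k},\qquad \omega_k=\frac{d_k-1}{2b-2},\qquad \varrho_k=\frac{p_k'}{p_k}-1.
\]

\begin{theorem}[Occupancy of the upper levels]\label{thm:main}
There is an absolute constant $\kappa>0$ such that, as $b\to\infty$ and uniformly for $2\le k\le K:=\lfloor\kappa\sqrt b/\log^2b\rfloor$,
\[
d_k=b\big(1+(1+o(1))\lambda\big),\qquad \omega_k=\frac12+(1+o(1))\frac\lambda2,\qquad \varrho_k=O(\lambda).
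\]
\end{theorem}

\begin{remark}
The order of the last estimate is exact, since $d_k\le b+(b-1)\varrho_k$. For comparison, on the leaf level one has $\omega_1\to\log2$ and $\varrho_1=1-2/(b+1)\to1$, see~\cite{Yao,CGPT}.
\end{remark}

\begin{remark}
The correction term decays slowly: $(1+\lambda)/2$ still exceeds $\log2$ at $b=300$. The theorem is asymptotic and makes no numerical claim about orders of this size.
\end{remark}

The proof is completed in Section~\ref{sec:proof}.

\subsection{Histories and iterated clustering}
Label each node that ever appears on level $k$ by the time at which it splits, and make its two halves its successors. This gives an infinite binary increasing tree $\cH_k$. In particular, $\cH_0$ is the history of a random binary search tree.

Consider a node on level $k+1$ that has just been created by a split. Its $b$ children are the roots of an ordered forest of $b$ subtrees of $\cH_k$. The node gains a child at each of the $b$ smallest labels of this forest, and it splits at the last of them. Thus $\cH_{k+1}$ is computed from $\cH_k$ as follows.
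\begin{enumerate}
\item Merge the $b$ smallest labels of the forest into a bucket. This leaves $2b$ subtrees.
\item Repeat with the left $b$ subtrees and with the right $b$ subtrees.
\item In the resulting binary bucket increasing tree, keep the largest label of every bucket.
\end{enumerate}
The very first bucket is exceptional: it is formed from the $2b-1$ smallest labels of $\cH_k$. The map of~\cite{KP} uses step (1) for a single subtree and then treats every remaining subtree separately.

We use two features of this description. First, the future of a node and of its successors depends only on the splits of the leaves below them. Second, if the $b$ smallest labels of the forest are its roots, then the new label is the \emph{maximum} of the root labels.

\subsection{Embedding into continuous time}
As in~\cite{AK}, we let each gap split at rate one, independently of the others. The leaves that ever exist are indexed by words: the first leaf is the empty word, and $u$ splits into $u0$ and $u1$. Their lifetimes $L_u$ are independent copies of
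\[
L=\sum_{i=b}^{2b-1}\frac{E_i}{i},
\]
where the $E_i$ are independent standard exponential variables. Leaf $u$ splits at time $T(u)=\sum_xL_x$, the sum being over all prefixes $x$ of $u$, including $u$. These times are almost surely distinct, and they determine the evolution of all levels $k\ge1$. To a node we associate the union of the intervals $I_u$ of its leaves. This is an interval, which stays fixed during the life of the node.

From $\E e^{-\theta L}=\prod_{i=b}^{2b-1}i/(i+\theta)$ we get
\begin{equation}\label{eq:tilt}
\E(2e^{-L})=1,\qquad \E\big((2e^{-L})^2\big)=1+\frac1{2b+1}.
\end{equation}
Put $w(u)=2e^{-T(u)}$. For a family of events $\cA=(\cA(u))_u$ define
\[
\P_g(\cA)=\E\sum_{|u|=g}w(u)\,\ind\{\cA(u)\}.
\]
By~\eqref{eq:tilt}, this is a probability measure on pairs consisting of the lifetimes and a word $u$ of length $g$. It is the usual size-biased measure of a branching random walk~\cite{Lyons}. We write $\E_g$ for its expectation. Let $\cS_k(u)$ and $\cS_k'(u)$ be the events that the insertion which splits $u$ has effect $\cS_k$ and $\cS_k'$, respectively.

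\begin{lemma}\label{lem:cesaro}
We have $p_1=1/(2b(H_{2b}-H_b))$, and for fixed $b$ and $G\to\infty$,
\[
\frac1G\sum_{g<G}\P_g(\cS_k)\to\frac{p_k}{p_1}\quad(k\ge1),\qquad
\frac1G\sum_{g<G}\P_g(\cS_k')\to\frac{p_k'}{p_1}\quad(k\ge2).
\]
\end{lemma}

\begin{proof}
Let $\cA$ be one of these effects and $p$ its limiting probability. With $Q$ as in~\eqref{eq:urn}, the vector of the expected numbers of gaps at time $\tau$ is $be^\tau\pi_{b-1}e^{\tau Q}=be^\tau(\pi+o(1))$. So insertions with effect $\cA$ have intensity $(p+o(1))be^\tau$. Each of them splits a leaf. Hence, as $\tau\to\infty$,
\[
\sum_{g\ge0}\P_g\big(\cA,\ T(u)\le\tau\big)=(2bp+o(1))\tau.
\]
Under $\P_g$, the time $T(u)$ is a sum of $g+1$ independent variables with Laplace transform $\prod_{i=b+1}^{2b}i/(i+\theta)$ and mean $\mu_*=H_{2b}-H_b$. Let $J(\tau)$ count the renewals up to time $\tau$ for this step distribution, and let $G=\lceil\tau/\mu_*\rceil$. The left-hand side differs from $\sum_{g<G}\P_g(\cA)$ by at most $\E|J(\tau)-G|=o(\tau)$. Thus the averages tend to $2b\mu_*p$. Since $\P_g(\cS_1)=1$, we get $2b\mu_*p_1=1$, which is Yao's formula, and the lemma follows.
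\end{proof}

\section{Maxima of the split times}\label{sec:max}
Let $\mu$ and $\sigma^2$ be the mean and the variance of $L$. Then
\[
\log2<\mu=\log 2+O(1/b),\qquad \frac1{2b}\le\sigma^2\le\frac1b,\qquad \sigma^2\sim\frac1{2b},
\]
and in particular $\sigma\gamma s\sim\lambda$. Put $\xi=(L-\mu)/\sigma$ and $\xi_u=(L_u-\mu)/\sigma$. Expanding the Laplace transform shows that $\log\E e^{\theta\xi}\to\theta^2/2$ for fixed $\theta$, and that
\begin{equation}\label{eq:mgf}
\E e^{\theta\xi}\le e^{\theta^2}\qquad\text{for }|\theta|\le\sqrt b/4.
\end{equation}
The Laplace transform also shows that $e^{-L}$ has the Beta$(b,b)$ distribution. So $L$ has the log-concave density $e^{-bx}(1-e^{-x})^{b-1}/B(b,b)$ for $x>0$. By Stirling's formula, the density $f$ of $\xi$ satisfies
\begin{equation}\label{eq:density}
f(x)\ge ce^{-Cx^2}\qquad\text{for }|x|\le\sqrt b/10.
\end{equation}

We introduce the centred branching random walk and its maxima,
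\[
S(u)=\frac{T(u)-(|u|+1)\mu}{\sigma},\qquad M_h(u)=\max_{|v|=h}S(uv)-S(u).
\]
The law of $M_h(u)$ does not depend on $u$. We write $M_h$ for a variable with this law and $m_h=\E M_h$. For a fixed step distribution the following facts are classical, but we need them uniformly in $b$. The proof combines the argument of Dekking and Host~\cite{DH} with a discrete form of the stretching argument for the KPP equation.

\begin{lemma}\label{lem:max}
For all $h\ge0$ and $x\ge0$ we have $\P\{|M_h-m_h|>x\}\le Ce^{-cx}$. Moreover, $(m_{h+j}-m_h)/j\to\gamma$ when $b$ and $j$ both tend to infinity, uniformly in $h\ge0$.
\end{lemma}

\begin{proof}
Let $W_h=\xi+M_h$ with independent summands, let $F_h$ be its distribution function, and let $W_h'$ be an independent copy. Then $M_{h+1}$ has the law of $\max(W_h,W_h')$, so that
\[
\Delta_h:=m_{h+1}-m_h=\tfrac12\E|W_h-W_h'|.
\]
Write $X\preceq Y$ if the difference of any two quantiles of $X$ is at most the corresponding difference for $Y$, in absolute value. This \emph{dispersive order} is preserved when an independent variable with a log-concave density is added to both sides~\cite{LT},~\cite[Section~3.B]{SS}. It is also preserved by taking the maximum of two independent copies, which replaces a quantile function $F^{-1}(t)$ by $F^{-1}(\sqrt t)$. Since $M_0=0\preceq M_1$, induction gives $W_h\preceq W_{h+1}$. Hence $\Delta_h$ is non-decreasing.

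On the other hand, $e^{\gamma m_h}\le\E e^{\gamma M_h}\le(2\E e^{\gamma\xi})^h$. This bounds the averages of the non-decreasing sequence $\Delta_h$, and so, for every $h$,
\begin{equation}\label{eq:speed}
0\le\Delta_h\le\gamma^{-1}\log\big(2\E e^{\gamma\xi}\big)=\gamma+o(1)\le\tfrac32.
\end{equation}

Next, $F_h$ and $1-F_h$ are both log-concave. Indeed, this property holds for $h=0$ and is preserved by convolution with $f$, because convolutions of log-concave functions are log-concave~\cite{Prekopa}. It is also preserved by $F\mapsto F^2$, which multiplies the hazard rate $F'/(1-F)$ by the non-decreasing function $2F/(1+F)$.

By~\eqref{eq:speed} we have $\E|W_h-m_h|\le3$. Hence $1-F_h$ falls from at least $\frac34$ to at most $\frac14$ on the interval $[m_h-12,m_h+12]$. By log-concavity it falls by a factor of at least $3$ on each later interval of length $24$. The same reasoning applies to $F_h$ on the left. Thus $W_h-m_h$ has uniform exponential tails, and by~\eqref{eq:speed} so has $M_{h+1}-m_{h+1}$.

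The upper bound in the second assertion is~\eqref{eq:speed}. For the lower bound, monotonicity of $\Delta_h$ gives $(m_{h+j}-m_h)/j\ge m_i/i$ whenever $j\ge i\ge1$. Fix $i$ and let $b\to\infty$. Since $\xi$ is asymptotically standard normal and has variance one, $m_i$ tends to the expected maximum $m_i^\circ$ in generation $i$ of the binary branching random walk with standard normal steps. It is well known that $m_i^\circ/i\to\gamma$; see, e.g.,~\cite{ABR}.
\end{proof}

The leaves of a node need not form a dyadic block, so we also require maxima over \emph{runs}, that is, sets of consecutive words of equal length. For a run $U$ put $S(U)=\max_{x\in U}S(x)$ and $T(U)=\max_{x\in U}T(x)$. For $\nu\ge1$ let $\eta(\nu)$ be the largest integer $\eta\ge0$ with $2^{\eta+1}-1\le\nu$. Then $\nu/4<2^{\eta(\nu)}\le\nu$.

Let $U$ be a run of $\nu$ words and $\eta=\eta(\nu)$. Deleting the last $\eta$ letters of its words leaves at most five consecutive words $y$. For at least one of them, all extensions by $\eta$ letters belong to $U$. Consequently
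\begin{equation}\label{eq:sandwich}
\min_y\big(S(y)+M_\eta(y)\big)\le S(U)\le\max_y\big(S(y)+M_\eta(y)\big).
\end{equation}

\section{Waves and perfect nodes}

\subsection{Local synchronization}
Let $D=2\lfloor\sqrt b/200\rfloor$. We assume $\kappa\le1$, so that $K\log_2(2b)=o(D)$. For $|u|\ge D$, let $u^*$ be the word obtained by deleting the last $D$ letters of $u$.

\begin{defi}[Calm and good words]
A word $z$ is \emph{calm} if $|T(zv)-T(z)-|v|\mu|\le\frac1{10}$ for all $v$ with $|v|\le2D$. A word $u$ with $|u|\ge D$ is \emph{good} if $u^*$ is calm and $u$ is among neither the first $2^{D/2}$ nor the last $2^{D/2}$ extensions of $u^*$ by $D$ letters.
\end{defi}

By~\eqref{eq:mgf} with $\theta=\pm1$ and a union bound,
\begin{equation}\label{eq:calm}
\P\{z\text{ is not calm}\}\le2^{2D+2}e^{2D-\sqrt b/10}\le e^{-D}.
\end{equation}
Let $\E^0_g$ denote expectation when $u$ is a uniform word of length $g$, independent of the lifetimes.

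\begin{lemma}\label{lem:cs}
Let $g\ge D$ and $0\le j\le D$. Suppose that $Z(u)\ge0$ depends only on $u$ and on the lifetimes of the proper extensions of $u^*$. Then
\[
\E\sum_{|u|=g}Z(u)\sum_{|v|=j}w(uv)\le2\big(\E_g^0Z^2\big)^{1/2}.
\]
For $Z(u)=\ind\{u\text{ is not good}\}$, the right-hand side is at most $\delta:=4\cdot2^{-D/4}$.
\end{lemma}

\begin{proof}
The left-hand side is the average over $u$ and $v$ of $\E\big(Z(u)\prod_x2e^{-L_x}\big)$, where $x$ ranges over the prefixes of $uv$. The factors belonging to prefixes of $u^*$ have mean one and are independent of the rest. By~\eqref{eq:tilt}, the product of the other $D+j$ factors has second moment at most $4$. Now apply the Cauchy--Schwarz inequality. The last assertion follows from~\eqref{eq:calm}, since $e^{-D}+2\cdot2^{-D/2}\le4\cdot2^{-D/2}$.
\end{proof}

\begin{defi}[Perfect nodes]
A node on level $k\ge1$ is \emph{perfect} at a given time if its leaves are words of equal length and all nodes of its subtree on levels $2,\dots,k$ have exactly $b$ children. We identify it with its run of $b^{k-1}$ leaves.

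For a word $x$, let $V_k(x)$ be the node on level $k$ that contains the leaf $x$ at time $T(x)-L_x/2$, the midpoint of the life of $x$. Let $\cF_k(x)$ be the event that $V_k(x)$ is not perfect at that time.
\end{defi}

Every leaf is perfect, so $\cF_1(x)$ never occurs. Note that $w(x)$ and $\cF_k(x)$ do not depend on the lifetimes of the proper extensions of $x$.

For a good word $u$ and $0\le j\le D$, we call the open time interval
\[
\Big(T(u^*)+(D+j-1)\mu+\tfrac1{10},\ \ T(u^*)+(D+j)\mu-\tfrac1{10}\Big)
\]
\emph{pause $j$}. The time between pauses $j$ and $j+1$ is \emph{wave $j$}.

\begin{lemma}\label{lem:waves}
Let $u$ be good, $0\le j\le D$ and $1\le k\le K$.
\begin{enumerate}
\item[(i)] Throughout pause $j$, the leaves in $I_{u^*}$ are the extensions $x$ of $u^*$ with $|x|=|u|+j$. The midpoint of the life of each such $x$ lies in pause $j$, and $w(x)\ge2^{-j-1}w(u)$.
\item[(ii)] A node $V$ on level $k$ that meets $I_u$ during pause $j$ lies in $I_{u^*}$ and is not alone on its level. It exists throughout the pause, and its subtree above the gaps does not change. In particular, $V=V_k(x)$ for every leaf $x$ of $V$.
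\item[(iii)] Let $j<D$. A node $V$ in $I_{u^*}$ that is perfect in pause $j$ splits in wave $j$, at time $T(V)$. Its halves do not split in this wave, and they are perfect in pause $j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the calmness of $u^*$. For the midpoints we use $\mu/2>\frac15$, and for the weights we use $T(x)-T(u)\le j\mu+\frac15\le(j+1)\log2$.

In (ii), the node has at most $(2b)^{K}<2^{D/2}$ leaves. As $u$ is good, the interval of the node is a proper subset of $I_{u^*}$. So none of its leaves splits during the rest of the pause. This applies at every moment of the pause to all nodes on level $k$ that meet $I_u$, and these nodes cover $I_u$. Hence they are the same at all such moments.

Part (iii) is clear for leaves, and we use induction on the level. Each of the $b$ children $U$ of $V$ splits at time $T(U)$ into two halves, which do not split in this wave and are perfect afterwards. Thus $V$ reaches $2b$ children at time $\max_UT(U)=T(V)$, and each half of $V$ receives $b$ of them.
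\end{proof}

\subsection{Ordered waves}
Waves preserve perfect nodes. We now show that waves which move roughly from left to right also create them. Put $r=\lfloor b/8\rfloor$. We say that a node undergoes an \emph{ordered wave} if each of its children splits, the halves of these children do not split, and the $i$-th child splits before the $i'$-th whenever $i'\ge i+r$.

\begin{lemma}\label{lem:ordered}
Let a node with $a$ children, $b\le a\le2b-1$, undergo an ordered wave. Then one of the resulting nodes has at most $b+3r$ children. If $a\le b+3r$, then one of the resulting nodes has exactly $b$ children.
\end{lemma}

\begin{proof}
The node splits at the moment when exactly $\bar a=2b-a$ of its children have split. By the order condition, these include the first $\bar a-r$ children and are among the first $\bar a+r$. So in the list of $2b$ children at that moment, all positions up to $2(\bar a-r)$ hold new halves, and all positions beyond $2\bar a+r$ hold children that have yet to split.

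If $2\bar a+r\le b$, all $b$ children of the right half have yet to split. This half later splits into two nodes with exactly $b$ children, and both claims hold.

Otherwise, the number of children of the left half that have yet to split is at most $\max(0,b-2\bar a+2r)<3r$. So the left half ends with at most $b+3r<2b$ children. If $a\le b+3r$, then $b-2\bar a+2r\le8r-b\le0$, and it ends with exactly $b$ children.
\end{proof}

Fix $2\le k\le K$ and let $\nu=b^{k-2}$, the number of leaves of a perfect node on level $k-1$. Define integers $h$, $j_0$ and $\ell$ by
\begin{equation}\label{eq:h}
2^h\le\frac{b\nu}{64}<2^{h+1},\qquad j_0=h+9,\qquad \ell=h+11.
\end{equation}
Note that $\ell\le D$. Let $\cB(u)$ be the event that $u$ is good and some node on level $k-1$ that meets $I_u$ in pause $j_0$ is not perfect.

\begin{lemma}\label{lem:ramp}
There are events $\cR(u)$, depending only on the lifetimes of the proper extensions of $u$, with the following properties. First, $\P\{\cR(u)\}\ge q:=e^{-C\log^2b}$. Second, if $u$ is good, $\cR(u)$ occurs and $\cB(u)$ does not, then $I_u$ contains a perfect node on level $k$ in pause $\ell$.
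\end{lemma}

\begin{proof}
Let $z_0,\dots,z_{511}$ be the extensions of $u$ by nine letters, from left to right, and call the intervals $I_{z_t}$ \emph{blocks}. Put $\eta=\eta(\nu)$. By~\eqref{eq:h} we have $\eta\le h$ and $2^{h+1-\eta}\le b/8$. For a large absolute constant $A$, let $\cR(u)$ be the intersection of the following two events.
\begin{enumerate}
\item[(a)] $|\xi_{uv}|\le1$ for $1\le|v|\le8$, and $|\xi_{z_t}-3tAs|\le1$ for $0\le t\le511$.
\item[(b)] For every $t$ and every extension $y$ of $z_t$ by $h-\eta$ or $h+1-\eta$ letters,
\[
|S(y)-S(z_t)+M_\eta(y)-m_\eta|\le As.
\]
\end{enumerate}
These events are independent. By~\eqref{eq:density}, event (a) has probability at least $e^{-Cs^2}$. Event (b) involves $O(b)$ words $y$, and $S(y)-S(z_t)$ is a sum of at most $s$ steps. By~\eqref{eq:mgf} and Lemma~\ref{lem:max}, each $y$ violates (b) with probability at most $2e^{s-As/2}+Ce^{-cAs/2}$. So (b) has probability at least $\frac12$ if $A$ is large enough. This proves the first property.

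Suppose that $\cR(u)$ occurs. For each $y$ as in (b),
\[
\big|S(y)+M_\eta(y)-S(u)-m_\eta-3tAs\big|\le As+9.
\]
Let $j\in\{j_0,j_0+1\}$. Let $U$ and $U'$ be runs in $I_u$, each of $\nu$ words of length $|u|+j$. Assume that $U$ lies to the left of $U'$, with at least $(r-1)\nu$ words between them. A block contains at most $2^{h+1}\le b\nu/32<(r-1)\nu$ words of this length. Thus all blocks meeting $U$ lie strictly to the left of all blocks meeting $U'$. By~\eqref{eq:sandwich}, $S(U')-S(U)\ge As-18>0$, and so
\begin{equation}\label{eq:order}
T(U)<T(U').
\end{equation}

Now assume in addition that $u$ is good and $\cB(u)$ fails. In pause $j_0$, let $V$ be the node on level $k$ whose interval contains the midpoint of $I_u$. Each half of $I_u$ contains $2^{h+8}>2b\nu$ leaves, and therefore meets more than $2b$ nodes on level $k-1$. So $V$ covers neither half, and it lies in $I_u$. It has between $b$ and $2b-1$ children, all of them perfect.

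By Lemma~\ref{lem:waves}(iii) and~\eqref{eq:order}, wave $j_0$ is an ordered wave for $V$. By Lemma~\ref{lem:ordered} it leaves a node in $I_u$ with between $b$ and $b+3r$ children, again all perfect. For the same reasons wave $j_0+1$ is an ordered wave for this node. It leaves a node with exactly $b$ perfect children, whose leaves all have length $|u|+\ell$.
\end{proof}

\subsection{Almost all nodes are perfect}

\begin{theorem}\label{thm:perfect}
If $\kappa>0$ is sufficiently small, then $\limsup_{g\to\infty}\P_g(\cF_k)\le e^{-c\sqrt b}$ for all $1\le k\le K$.
\end{theorem}

\begin{proof}
Let $k\ge2$ and $g\ge D$. We first bound $\P_g(\cB)$. If $\cB(u)$ occurs, the imperfect node has at least $\nu$ leaves, since it is not alone on its level. Choose $\nu$ consecutive ones, at least one of them in $I_u$. By Lemma~\ref{lem:waves}, each chosen leaf $x$ satisfies $\cF_{k-1}(x)$, and their total weight is at least $\nu2^{-j_0-1}w(u)\ge w(u)/(16b)$. Since $\nu\le2^{j_0}$, they lie in $I_u$ or in the two adjacent intervals of the same length. Hence each $x$ is chosen for at most three words $u$ of length $g$, and
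\begin{equation}\label{eq:B}
\P_g(\cB)\le48\,b\,\P_{g+j_0}(\cF_{k-1}).
\end{equation}

Write $\Sigma(u)=\sum_{|v|=\ell}w(uv)$. We claim that
\begin{align*}
\sum_{|v|=\ell}w(uv)\,\ind\{\cF_k(uv)\}
&\le\ind\{\cF_k(u)\}\Big(\Sigma(u)-\frac{w(u)}{64}\,\ind\{\cR(u)\}\Big)\\
&\quad+\ind\{u\text{ is not good}\}\big(\Sigma(u)+w(u)\big)+\ind\{\cB(u)\}\,w(u).
\end{align*}
If $u$ is good and $\cF_k(u)$ fails, then the left-hand side vanishes, by $\ell$ applications of Lemma~\ref{lem:waves}(iii). Suppose that $u$ is good, $\cF_k(u)$ and $\cR(u)$ occur, and $\cB(u)$ fails. Then Lemmas~\ref{lem:ramp} and~\ref{lem:waves} provide $b\nu$ words $uv$ for which $\cF_k(uv)$ fails. Their total weight is at least $b\nu2^{-\ell-1}w(u)\ge w(u)/64$, as required. In all remaining cases the right-hand side is at least $\Sigma(u)$. This proves the claim.

Condition on the lifetimes of all words that are not proper extensions of $u$. This determines $w(u)$ and $\cF_k(u)$. The conditional mean of $\Sigma(u)$ is $w(u)$, and the conditional probability of $\cR(u)$ is at least $q$. Summing over $u$ and using Lemma~\ref{lem:cs} and~\eqref{eq:B}, we obtain
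\[
\P_{g+\ell}(\cF_k)\le\Big(1-\frac q{64}\Big)\P_g(\cF_k)+2\delta+48\,b\,\P_{g+j_0}(\cF_{k-1}).
\]
So the numbers $\varepsilon_k=\limsup_g\P_g(\cF_k)$ satisfy $\varepsilon_1=0$ and $\varepsilon_k\le64q^{-1}(2\delta+48b\varepsilon_{k-1})$. It follows that $\varepsilon_k+\delta\le e^{C\log^2b}(\varepsilon_{k-1}+\delta)$, where $C$ does not depend on $\kappa$. Therefore $\varepsilon_k\le e^{C\kappa\sqrt b}\,\delta$ for $k\le K$. Since $\delta=4\cdot2^{-D/4}$ and $D\sim\sqrt b/100$, the result follows for small $\kappa$.
\end{proof}

From now on $\kappa$ is fixed in accordance with Theorem~\ref{thm:perfect}.

\section{Occupancy of a specified level}\label{sec:proof}
A perfect node has more than $b$ children only while a wave passes through it. It remains to measure this period.

\subsection{Maxima near a given word}
Let $u^{[\eta]}$ denote $u$ with its last $\eta$ letters deleted. For $0\le\eta\le D\le|u|$ and an integer $t\ge1$ put
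\[
Z_{\eta,t}(u)=\max_y\big|S(y)+M_\eta(y)-m_\eta-S(u^{[\eta]})\big|.
\]
Here $y$ ranges over the extensions of $u^*$ that have length $|u|-\eta$ and lie within $t$ positions of $u^{[\eta]}$.

\begin{lemma}\label{lem:Z}
For $g\ge D$ and $0\le\eta\le\eta'\le D$,
\[
\E_gZ_{\eta,t}^2\le C\log^2(2t),\qquad \E_g\big(S(u^{[\eta]})-S(u^{[\eta']})\big)^2\le C(\eta'-\eta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cs} with $j=0$, it suffices to prove the corresponding bounds for the fourth moments under $\E_g^0$. The second variable is then a sum of $\eta'-\eta$ independent copies of $\xi$, and its bound follows from~\eqref{eq:mgf}.

For the first, let $J$ be the least number of final letters whose deletion makes all the words $y$ equal. It depends only on $u$. If $J>j$, then $u^{[\eta]}$ is among the first $t$ or the last $t$ extensions of $u^{[\eta+j]}$ by $j$ letters. This has probability at most $2t\,2^{-j}$. Given $u$, each difference $S(y)-S(u^{[\eta]})$ is a signed sum of at most $2J$ independent steps. By~\eqref{eq:mgf}, Lemma~\ref{lem:max} and a union bound, the conditional probability of $Z_{\eta,t}>2J+x$ is at most $Cte^{-cx}$. The two tail bounds give $\E^0_gZ_{\eta,t}^4\le C\log^4(2t)$.
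\end{proof}

\subsection{Counting the splits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $2\le k\le K$ and $\nu=b^{k-2}$. All estimates below refer to $b\to\infty$. They are uniform in $k$ and in $g\ge g_0(b)$, for a sufficiently large $g_0(b)$.

Let $\cV$ be the family of those nodes $V_k(x)$ that are perfect, where $x$ ranges over the good words of length $g$. By Lemma~\ref{lem:waves}(ii), distinct members of $\cV$ have disjoint sets of leaves. Let $\cE(u)$ be the event that $u$ is a leaf of some $V\in\cV$. Since $K\log b=o(\sqrt b)$, Lemma~\ref{lem:cs} and Theorem~\ref{thm:perfect} give
\begin{equation}\label{eq:E}
b\nu\,\big(1-\P_g(\cE)\big)\le b^K\big(\delta+\P_g(\cF_k)\big)\le e^{-c\sqrt b}.
\end{equation}

On $\cE(u)$, let $V$ be this node, $U$ its child containing $u$, and $U_-$ its child that splits first. Define
\[
X=S(V)-S(U),\qquad X'=S(U)-S(U_-),\qquad Y=\frac{\nu\,e^{-T(U)}}{\sum_{x\in U}e^{-T(x)}}.
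\]
Outside $\cE(u)$ we set $X=X'=Y=0$. The split times of the leaves of $V$ differ by at most $\frac15$. Hence, on $\cE(u)$,
\begin{equation}\label{eq:crude}
0\le\sigma X\le\tfrac15,\qquad0\le\sigma X'\le\tfrac15,\qquad e^{-1/5}\le Y\le1.
\end{equation}
In particular $\frac12\le\E_gY\le1$.

By Lemma~\ref{lem:waves}(iii), on $\cE(u)$ the events $\cS_{k-1}(u)$, $\cS_k(u)$ and $\cS'_k(u)$ say that $T(u)$ equals $T(U)$, $T(V)$ and $T(U_-)$, respectively. For example,
\[
\P_g(\cS_k\cap\cE)=\E\sum_{V\in\cV}2e^{-T(V)}.
\]
For each child $U$ we have $\sum_{u\in U}w(u)Y=2\nu e^{-T(U)}$, and each $V$ has $b$ children. This yields the exact identities
\begin{equation}\label{eq:identities}
\begin{aligned}
\nu\,\P_g(\cS_{k-1}\cap\cE)&=\E_gY,\\
b\nu\,\P_g(\cS_k\cap\cE)&=\E_g\big(Ye^{-\sigma X}\big),\\
b\nu\,\P_g(\cS'_k\cap\cE)&=\E_g\big(Ye^{\sigma X'}\big).
\end{aligned}
\end{equation}

We next estimate $X$ and $X'$. Put $\eta=\eta(\nu)$ and $\eta'=\eta(b\nu)$, so that $\eta'-\eta=s+O(1)$. Suppose that $\cE(u)$ occurs and $u$ itself is good. Then $V$ lies in $I_{u^*}$. Applying~\eqref{eq:sandwich} to $V$, $U$ and $U_-$ gives
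\[
\big|X-(m_{\eta'}-m_\eta)\big|\le Z_{\eta',4}+Z_{\eta,4}+\big|S(u^{[\eta]})-S(u^{[\eta']})\big|,
\qquad X'\le2Z_{\eta,5b}.
\]
For the last bound we used $b\nu/2^\eta+1\le5b$. The words that are not good have total mass at most $\delta$, and for them $X$ and $X'$ are $O(\sqrt b)$ by~\eqref{eq:crude}. Lemma~\ref{lem:max} gives $m_{\eta'}-m_\eta=(\gamma+o(1))s$. Together with Lemma~\ref{lem:Z} we obtain
\[
\E_g\big(\ind\{\cE\}(X-\gamma s)^2\big)=o(s^2),\qquad \E_gX'=O(s).
\]

Now use $1-e^{-\sigma X}=\sigma X+O(\sigma^2X^2)$, the bounds~\eqref{eq:crude}, and $\sigma\gamma s\sim\lambda\to0$. We get
\[
\E_g\big(Y(1-e^{-\sigma X})\big)=(1+o(1))\lambda\,\E_gY,\qquad
\E_g\big(Y(e^{\sigma X'}-e^{-\sigma X})\big)=O(\lambda).
\]
By~\eqref{eq:E}, removing $\cE$ from the left-hand sides of~\eqref{eq:identities} causes errors of at most $e^{-c\sqrt b}=o(\lambda)$. Consequently,
\[
b\,\P_g(\cS_k)=\big(1-(1+o(1))\lambda\big)\P_g(\cS_{k-1}),\qquad
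\P_g(\cS_k')=\big(1+O(\lambda)\big)\P_g(\cS_k).
\]
The error terms are uniform in $g\ge g_0(b)$, so we may average over $g$ with $b$ fixed. Lemma~\ref{lem:cesaro} then gives
\[
bp_k=\big(1-(1+o(1))\lambda\big)p_{k-1},\qquad p_k'=\big(1+O(\lambda)\big)p_k.
\]
These are the assertions on $d_k$ and $\varrho_k$. The formula for $\omega_k$ follows, since $1/b=o(\lambda)$.
\end{proof}

\section{Applications}

\subsection{Cascades of splits and total storage}

\begin{coroll}
As $b\to\infty$, the limiting probability that an insertion causes at least $k$ splits satisfies
\[
p_k=\frac{1+o(1)}{2\log2}\,b^{-k},\qquad\text{uniformly for }1\le k\le K.
\]
As $n\to\infty$, the storage utilization of the whole tree converges almost surely to a constant $\omega$, and
\[
\omega=\log2-\frac1{4b}+(1+o(1))\frac{\sqrt{\log2}\,\log b}{b^{3/2}}\qquad(b\to\infty).
\]
\end{coroll}

\begin{remark}
Assuming utilization $\log2$ on every level underestimates $p_k$ by the asymptotic factor $(2\log2)^{k-1}$. The analysis of the leaves alone places the coefficient of $1/b$ in $\omega$ between $-\frac14$ and $-\frac14+\frac12\log2$. The corollary shows that the lower end is the true value.
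\end{remark}

\begin{proof}
We have $p_k=p_1/(d_2\cdots d_k)$ and $K\lambda\to0$. So the first claim follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:cesaro}.

The tree has $O(\log n)$ levels without the auxiliary nodes, and $N_{n,k}\le1+(n+1)b^{-k}$. By Proposition~\ref{prop:limits}, its number of nodes divided by $n$ therefore converges almost surely to
\[
\sum_{k\ge1}p_k=p_1\Big(1+\frac1{d_2}+O(b^{-2})\Big)=p_1\Big(1+\frac1b-(1+o(1))\frac\lambda b\Big).
\]
Now insert this into $1/\omega=(2b-2)\sum_{k\ge1}p_k$, and use $H_{2b}-H_b=\log2-\frac1{4b}+O(b^{-2})$.
\end{proof}

\subsection{The height}
If $b$ is a power of two, the tree is built from perfect nodes from the start. We then obtain a statement about all levels at once, for a finite range of $n$.

\begin{prop}
Let $b$ be a sufficiently large power of two. With probability at least $1-e^{-D}$, the following holds for all $n\le2^D$: the height of the random B-tree with $n$ keys is within one of the largest possible height of a B-tree of the same order with $n$ keys.
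\end{prop}

\begin{proof}
By~\eqref{eq:calm} we may assume that the empty word is calm. For $1\le j\le2D$ there is then a first moment at which the leaves are exactly the $2^j$ words of length $j$. We claim that at this moment all children of the root are perfect, and their number is a power of two between $2$ and $b$.

This is clear for $j=1$. In the next wave each child splits once into perfect nodes, as in Lemma~\ref{lem:waves}(iii). So the out-degree of the root doubles. If it was $b$, the root splits into two perfect nodes below a new root. This proves the claim, and it shows that the tree has $1+\lceil j/s\rceil$ levels at the $j$-th moment.

Until the next such moment we have $n+1<2^{j+2}b$. A B-tree with $h$ levels has at least $2b^{h-1}$ gaps, which forces $h\le2+\lfloor j/s\rfloor$. Before the first split there is nothing to prove.
\end{proof}

\section{Conclusion}
We described the levels of a B-tree by iterated clustering of increasing trees, and determined the occupancy of the levels $2\le k\le\kappa\sqrt b/\log^2b$ of a random B-tree of large order $2b-1$. The constant $\log2$ does not carry over from the leaves to these levels, where almost every node is as empty as the rules allow.

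Several questions remain open. Our argument says nothing about levels far beyond $\sqrt b$. Hence it does not give the height for fixed $b$ and $n\to\infty$, and it does not apply to 2--3 trees. It also uses that both halves of a split node have the same size. For bottom-up insertion in trees of even order the halves differ by one child, perfect nodes are no longer stable, and we do not know the limiting utilization of level~$2$.

\end{document}
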